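\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Bc}{\overline{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subvarieties of Zero Sets]
{Subvarieties of Hardy and Bergman Zero Sets in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Horowitz's theorem on subsets of zero sets fails for every Hardy
and weighted Bergman space on the unit ball of $\C^n$, $n\ge2$. A union of
components of the zero set of a function smooth up to the boundary may have no
defining function of order less than one, and the order one is sharp.
\end{abstract}

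\maketitle

\section{Introduction}

We write $\bn$ for the unit ball of $\C^n$, $dv$ for its normalized volume
measure, and $H(\bn)$ for the algebra of holomorphic functions on it. For
$\alpha>-1$, $dv_\alpha$ denotes the probability measure proportional to
$(1-|z|^2)^\alpha\,dv$. The Bergman space $A^p_\alpha$ is the holomorphic part
of $L^p(dv_\alpha)$, and $H^p$ is the usual Hardy space. The involutive
automorphism exchanging $0$ and $a$ is denoted by $\varphi_a$, and
$D(a,\rho)=\varphi_a(\rho\bn)$ is the pseudo-hyperbolic ball. We put
$e_1=(1,0,\dots,0)$. Our general references are \cite{rudin} and \cite{zhu}.

For $\gamma>0$ let $E_\gamma$ consist of those $f\in H(\bn)$ for which
$$\log|f(z)|\le\frac A{(1-|z|)^\gamma},\qquad z\in\bn,$$
with some constant $A$. Each $E_\gamma$ contains the Korenblum class
$A^{-\infty}$ of functions of polynomial growth in $1/(1-|z|)$, and therefore
contains all the spaces $H^p$ and $A^p_\alpha$.

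The zero set of $f$ in $\bn$ is denoted by $Z(f)$. We call $g\in H(\bn)$ a
factor of $f$ if $f/g$ is holomorphic in $\bn$. Since the second Cousin problem
is solvable in the ball, every union of irreducible components of $Z(f)$ is the
zero set of a factor of $f$. The question is whether the factor can be chosen in
the same space as $f$. In the disk $\D$, Blaschke products show that it can for
$H^p$, and the answer for Bergman spaces is due to Horowitz \cite{horowitz}
(see also Chapter 4 of \cite{hkz}).

\begin{thm}
Let $n=1$, $p>0$, and $\alpha>-1$. Every subset of the zero set of a nonzero
function in $A^p_\alpha$ is the zero set of a function in $A^p_\alpha$.
\label{1}
\end{thm}

The same holds for $A^{-\infty}$, whose zero sets in $\D$ were described by
Korenblum \cite{korenblum}. In higher dimensions the answer is affirmative for
the Nevanlinna class, because by the Henkin--Skoda theorem its zero sets are
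characterized by the Blaschke condition; see Chapter 17 of \cite{rudin}.
Answering a question of Alexander, Taylor \cite{taylor} proved that if $f$ is
holomorphic near the closed ball or bidisk in $\C^2$, then each irreducible
component of its zero set in the open domain is defined by a bounded function.
The sufficient conditions of Berndtsson \cite{berndtsson} for $H^\infty(\B_2)$
and of Varopoulos \cite{varopoulos} for $\bigcup_pH^p$ also pass to
subvarieties, and Bruna and Massaneda \cite{bm} gave sufficient conditions of
Korenblum's type for $A^{-\infty}$. To our knowledge, however, the question
has been open for every Hardy and Bergman space when $n\ge2$.

We answer it in the negative for all of these spaces with a single example, and
we determine the order of growth that a factor can be forced to have. Here is
our main result.

\begin{thm}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] There is a function $f\in C^\infty(\overline{\B}_n)$, holomorphic in
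a neighborhood of $\overline{\B}_n\setminus\{e_1\}$ and with $f(0)\ne0$, and
there is a union $V$ of irreducible components of $Z(f)$, such that
$Z(g)\ne V$ whenever $g\in E_\gamma$ and $0<\gamma<1$.
\item[(b)] Let $\gamma\ne1$ and $\gamma^*=\max(\gamma,1)$. If $g$ is a factor
of a nonzero function in $E_\gamma$, then $ge^H\in E_{\gamma^*}$ for some
$H\in H(\bn)$.
\end{enumerate}
In particular, the analogue of Theorem~\ref{1} for $E_\gamma$ is false when
$\gamma<1$ and true when $\gamma>1$.
\label{2}
\end{thm}

In part (a) the function $g$ may vanish on $V$ with arbitrary multiplicities.
Part (b) shows that the range $\gamma<1$ in (a) cannot be enlarged.

The example exploits a difference between two kinds of majorants. Adding zeros
to $V$ changes $\log|g|$ by a plurisubharmonic function, whereas multiplying by
$e^H$ changes it only by a pluriharmonic one. The dual objects are Jensen
measures and representing measures; for such duality in the study of zero sets
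see Khabibullin \cite{khabibullin}. The two classes of measures are known to
differ in the ball (see Nilsson \cite{nilsson}). We start from an explicit
instance of this difference and amplify it without bound.

The letters $C$ and $c$ stand for positive constants that need not be the same
in different formulas.

\section{The case $0<\gamma<1$}

In this section we prove part (a) of Theorem~\ref{2}. Two known facts are
recorded first.

\begin{lemma}
Let $u$ be continuous and plurisubharmonic in $\bn$. Then $u$ is the limit in
$L^1_{\rm loc}$ of functions $N^{-1}\log|F|$, with $N$ a positive integer and
$F\in H(\bn)$. Moreover, if plurisubharmonic functions $u_k$ tend to $u$ in
$L^1_{\rm loc}$, then $\max_{|z|\le t}u_k\to\max_{|z|\le t}u$ for $0<t<1$.
\label{3}
\end{lemma}

\begin{proof}
The first statement is Theorem 4.2.13 of \cite{hormander}. The second follows
from Hartogs' lemma and the continuity of $u$.
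\end{proof}

The next lemma is a form of Cartwright's lower bound \cite{cartwright} that
allows zeros. It is needed in both cases, and we include a proof.

\begin{lemma}
Let $\gamma\ne1$ and $0<\rho<1$. If $g\in H(\bn)$, $g(0)=1$, and
$\log|g(z)|\le A(1-|z|)^{-\gamma}$, then
$$\int_{\rho\bn}\bigl|\log|g\circ\varphi_a|\bigr|\,dv
\le\frac C{(1-|a|)^{\gamma^*}},\qquad a\in\bn,$$
where $C$ depends only on $n$, $\gamma$, $\rho$, and $A$.
\label{4}
\end{lemma}

\begin{proof}
It is enough to find $\rho_0=\rho_0(\gamma)<1$ and a point $b\in D(a,\rho_0)$
with
\begin{equation}
\log|g(b)|\ge-C(1-|a|)^{-\gamma^*}.
\label{eq1}
\end{equation}
Indeed, $D(a,\rho)$ is then contained in a ball $D(b,\rho_1)$ of fixed radius,
on which $\log|g|\le C(1-|a|)^{-\gamma}$, and the sub-mean value inequality for
$\log|g\circ\varphi_b|$ gives the result.

For $\re w>0$ define
\begin{align*}
\sigma(w)&=\frac{w+(1+w)^\beta}{1+2^\beta},&
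\beta&=\frac{2\gamma}{1+\gamma},&&\text{if }\gamma<1,\\
\sigma(w)&=\Bigl(\frac{1+w}2\Bigr)^{\beta/\gamma},&
1&<\beta<\min(2,\gamma),&&\text{if }\gamma>1.
\end{align*}
Then $\phi=(\sigma-1)/(\sigma+1)$ maps the half-plane into $\D$ and
$\phi(1)=0$. From $1-|\phi|^2=4\re\sigma/|1+\sigma|^2$ we get, in both cases,
$$(1-|\phi(w)|)^{-\gamma}\le C|1+w|^\beta.$$
Choose $t\ge1$ with $\phi(t)=|a|$. If $t\le4$, take $b=0$. Otherwise consider
the half-disk $\Pi=\{\re w>0,\ |w|<2t\}$. The subharmonic function
$u(w)=\log|g(\phi(w)a/|a|)|$ has in $\Pi$ a positive harmonic majorant
$$h(w)=\begin{cases}C_1\re(1+w)^\beta,&\gamma<1,\\
C_2t^{\beta-1}\re(1+w)-C_1\re(1+w)^\beta,&\gamma>1.\end{cases}$$
In the second line $C_1$ is chosen first, to take care of the points where
$|\arg(1+w)|$ is near $\pi/2$, and $C_2$ takes care of the rest. In both cases
$t\,h(1)\le C(1-|a|)^{-\gamma^*}$.

By scaling and Hopf's lemma, the disk $\Delta=\{|w-t|\le t/2\}$ has harmonic
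measure at least $c/t$ at the point $1$ of $\Pi\setminus\Delta$. Since
$u(1)=0$, we obtain $\max_\Delta(u-h)\ge-Ct\,h(1)$. Thus (\ref{eq1}) holds with
$b=\phi(w)a/|a|$ for some $w\in\Delta$, and $|\varphi_a(b)|\le1/3$ by the
Schwarz--Pick lemma.
\end{proof}

Until the last paragraph of this section we take $n=2$ and write $\B=\B_2$ and
$\Sp=\partial\B$. Let $\mathcal P$ be the space of real parts of holomorphic
polynomials. A representing measure is a probability measure $\lambda$ on $\Sp$
with $\int h\,d\lambda=h(0)$ for all $h\in\mathcal P$. For $\xi\in\Sp$ let
$\Gamma_\xi$ be the circle $\{e^{it}\xi\}$.

The following lemma produces a fixed gain $\kappa>1$ near one circle. It comes
from the fact that on an annulus the logarithm of the modulus of an invertible
function need not have a single-valued conjugate.

\begin{lemma}
Let $\rho_k=\sqrt{k/(k+1)}$. There are a number $\kappa>1$, probability
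measures $\mu_k$ on $\{z\in\Sp:|z_1|=\rho_k\}$, and continuous functions
$\Phi_k:\Bc\to[1/2,3/2]$, plurisuperharmonic in $\B$, with these properties.
\begin{enumerate}
\item[(a)] $\Phi_k\to1$ uniformly on compact subsets of
$\Bc\setminus\Gamma_{e_1}$.
\item[(b)] $\Phi_k\,d\mu_k$ tends weakly to the measure $\kappa\,dt/2\pi$ on
$\Gamma_{e_1}$.
\item[(c)] If $h\in\mathcal P$ and $T$ is a trigonometric polynomial of degree
less than $k$, then
$$\int h(z)T(\arg z_1)\,d\mu_k(z)
=\frac1{2\pi}\int_0^{2\pi}h(\rho_ke^{it},0)T(t)\,dt.$$
\end{enumerate}
\label{5}
\end{lemma}

\begin{proof}
For $|x|=1$ put
$$s(x)=x\,\frac{|2-x|}{2-x},\qquad \omega(x)=\frac1{|2-x|}.$$
Then $|s|=1$, $0<\omega\le1$, and
\begin{equation}
s(x)^2=x\,\frac{2x-1}{2-x},\qquad \omega(x)s(x)=\frac x{2-x}.
\label{eq2}
\end{equation}
Define a probability measure $\mu$ on the torus $|x|=|y|=1$ as follows: $x$ is
uniformly distributed, and $y=\pm s(x)$ with probability $(1\mp\omega(x))/2$.
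Both functions in (\ref{eq2}) extend holomorphically to $\overline\D$ and vanish
at $0$. Treating even and odd $l$ separately, we find that
\begin{equation}
\int x^jy^l\,d\mu=0,\qquad j,l\ge0,\quad j+l>0.
\label{eq3}
\end{equation}

Let $Y=y\sqrt{1-x/2}$. On the support of $\mu$ we have $Y^2=x(x-1/2)$, so
$$(1-4x-4Y)(1-4x+4Y)=1.$$
When $y=s(x)$ we have $Y=x\sqrt{1-\bar x/2}$, and hence
$$|1-4x-4Y|=\bigl|4+4\sqrt{1-\bar x/2}-\bar x\bigr|\ge3.$$
When $y=-s(x)$, which is the more likely sign, $|1-4x-4Y|$ takes the reciprocal
value. As $\int Y\,d\mu=0$ by (\ref{eq3}), it follows that
\begin{equation}
\int\log\bigl|(1-4x-4Y)e^{4Y}\bigr|\,d\mu<0.
\label{eq4}
\end{equation}
On the support of $\mu$ we can write $e^{4Y}=c_0(x)+Yc_1(x)$, where $c_0$ and
$c_1$ are entire, $c_0(0)=1$, and $c_1(0)=4$. The coefficient of $Y$ in
$(1-4x-4Y)e^{4Y}$ is then $(1-4x)c_1-4c_0$, which vanishes at $x=0$. Therefore
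$$(1-4x-4Y)e^{4Y}=Q(x,xy)$$
there, where $Q(x,w)=Q_0(x)+wQ_1(x)$ is holomorphic for $|x|<2$ and $Q(0,0)=1$.
On the bidisk $|x|<7/4$, $|w|<3$, define the plurisuperharmonic function
$$\Phi=1-\tau\max(\log|Q|,-M).$$
We take $M>0$ so large that $\log|Q(x,xy)|>-M$ on the support of $\mu$, and then
$\tau>0$ so small that $1/2\le\Phi\le3/2$. We have $\Phi(0,0)=1$, while by
(\ref{eq4})
$$\kappa=\int\Phi(x,xy)\,d\mu>1.$$

Now put $\zeta_1=z_1/\rho_k$ and $\zeta_2=\sqrt{k+1}\,z_2$. On $\Bc$ we have
$|\zeta_1^k|^2\le e$ and $|\zeta_1^{k-1}\zeta_2|^2\le2e$, so we may define
$$\Phi_k(z)=\Phi(\zeta_1^k,\zeta_1^{k-1}\zeta_2).$$
Property (a) is clear. To define $\mu_k$, let $(x,y)$ have distribution $\mu$,
let $\zeta_1$ be uniformly distributed among the $k$th roots of $x$, and let
$\zeta_2=y\zeta_1$. Then $\Phi_k(z)=\Phi(x,xy)$, so
$\int\Phi_k\zeta_1^q\,d\mu_k$ equals $\kappa$ for $q=0$ and vanishes for
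$0<|q|<k$. This gives (b).

Finally, let $j,l\ge0$ and $|q|<k$. The function
$\zeta_1^{j+q}\zeta_2^l=\zeta_1^{j+l+q}y^l$ has mean zero unless $j+l+q$ is a
multiple of $k$, necessarily a nonnegative one. By (\ref{eq3}), its mean is $1$
if $l=j+q=0$ and is $0$ otherwise. This gives (c).
\end{proof}

We now iterate the gain, leaving the function unchanged near $e_1$.

\begin{lemma}
Let $\mathcal U$ be the class of continuous functions on $\Bc$ that are
plurisuperharmonic in $\B$, positive off $e_1$, and equal to $\re(1-z_1)$ near
$e_1$. For every $K$ there are $U\in\mathcal U$ and a representing measure
$\lambda$ with $\int U\,d\lambda>K$.
\label{6}
\end{lemma}

\begin{proof}
Put
$$L(U)=\inf\{h(0):h\in\mathcal P,\ h\ge U\text{ on }\Sp\}.$$
This is a sublinear functional on the real space $C(\Sp)$, and the linear
functionals below it are the representing measures. By the Hahn--Banach
theorem, $L(U)$ is the maximum of $\int U\,d\lambda$ over these measures. Fix
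$\theta<1$ with $\theta^5\kappa>1$. Since $\re(1-z_1)\in\mathcal U$, it
suffices to find, for each $U\in\mathcal U$, a function $U'\in\mathcal U$ with
$L(U')\ge\theta^5\kappa L(U)$.

Choose $\lambda$ with $\int U\,d\lambda=L(U)>0$. Let $P_r$ be the Poisson kernel
of $\D$ and
$$U^r(\xi)=\frac1{2\pi}\int_0^{2\pi}U(e^{it}\xi)P_r(t)\,dt.$$
Fix $r<1$ with $\int U^r\,d\lambda>\theta L(U)$, and a trigonometric polynomial
$T$ with $\theta P_r\le T\le P_r$. The functions $\xi\mapsto h(r'\xi)$, where
$0\le r'\le r$, $h\in\mathcal P$, $h\ge0$ on $\Sp$, and $h(0)=1$, are bounded
and equicontinuous on $\Sp$ by Harnack's inequality. So any finitely supported
probability measure $\sum c_i\delta_{\xi_i}$ close enough to $\lambda$ in the
weak topology satisfies
\begin{equation}
\sum c_iU^r(\xi_i)>\theta L(U),\qquad \sum c_ih(r'\xi_i)\le h(0)/\theta,
\label{eq5}
\end{equation}
for all such $r'$ and all $h\in\mathcal P$ nonnegative on $\Sp$. We choose it so
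that the circles $\Gamma_i=\Gamma_{\xi_i}$ are disjoint and miss $e_1$. Let
$N_i$ be neighborhoods of them in $\Bc$ whose closures are disjoint and miss
$e_1$.

Use a unitary map taking $e_1$ to $\xi_i$ to transport $\Phi_k$ and
$T(\arg z_1)\,d\mu_k$ to a function $\Phi_{k,i}$ and a measure $\nu_{k,i}$.
Define
$$W_{k,i}(z)=\min_{\eta\in\Gamma_i}
\bigl[\theta U(\eta)\Phi_{k,i}(z)+M\re(1-\langle z,\eta\rangle)\bigr].$$
This function is positive, continuous, and plurisuperharmonic. Since
$\re(1-\langle z,\eta\rangle)\ge|z-\eta|^2/2$ on $\Bc$ and $U>0$ on $\Gamma_i$,
we can fix $M$, independent of $k$, so that
$$W_{k,i}>U\ \text{ off }N_i,\qquad
W_{k,i}\ge\theta^2U\Phi_{k,i}\ \text{ on }\Bc.$$
Let $W_i$ be given by the same formula with $1$ in place of $\Phi_{k,i}$. Then
$W_i<U$ on $\Gamma_i$, and hence on the closure of a neighborhood $N_i'$ of
$\Gamma_i$ with $\overline{N_i'}\subset N_i$. By Lemma~\ref{5}(a), for large $k$
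we have $W_{k,i}<U$ on the boundary of $N_i'$ relative to $\Bc$. Consequently
the function
$$U_k=\begin{cases}W_{k,i}&\text{on }N_i',\\
\min(U,W_{k,i})&\text{on }N_i\setminus N_i',\\
U&\text{elsewhere}\end{cases}$$
belongs to $\mathcal U$.

Let $\nu_k=\sum c_i\nu_{k,i}$. For large $k$ the measure $\nu_{k,i}$ lives in
$N_i'$, so Lemma~\ref{5}(b) and (\ref{eq5}) give
$$\liminf_{k\to\infty}\int U_k\,d\nu_k\ge\theta^3\kappa\sum c_iU^r(\xi_i)
>\theta^4\kappa L(U).$$
If $h\in\mathcal P$ majorizes $U_k$ on $\Sp$ and $k>\deg T$, then
Lemma~\ref{5}(c) and (\ref{eq5}) give
$$\int U_k\,d\nu_k\le\int h\,d\nu_k\le\sum c_ih(r\rho_k\xi_i)\le h(0)/\theta.$$
Hence $L(U_k)\ge\theta^5\kappa L(U)$ for large $k$.
\end{proof}

The next step turns Lemma~\ref{6} into a statement about zeros.

\begin{lemma}
For every $K>0$ there is $\delta\in(0,1/2)$ with the following property. For
arbitrarily large $m$ one can find a function $F$, holomorphic in
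$(1+\delta)\B$, and a union $V$ of irreducible components of its zero set in
$\B$, such that
\begin{enumerate}
\item[(a)] $F(e_1)=1$, $F(-e_1)\ne0$, and $\log|F(z)|\le m\max(|z|^2-1,0)$;
\item[(b)] if $g\in H(\B)$ vanishes on $V$ and has no other zeros in
$(1-\delta)\B$, then
$$Km\le\sup_{(1-\delta)\B}\log^+|g|+\int_{\frac12\B}\bigl|\log|g|\bigr|\,dv.$$
\end{enumerate}
\label{7}
\end{lemma}

\begin{proof}
Let $K'$ be a large multiple of $K$, specified at the end. Take $U$ and
$\lambda$ from Lemma~\ref{6} with $\int U\,d\lambda>K'+1$. For large $M$ the
convex function
$$u(z)=\max\Bigl\{0,\ \max_{\eta\in\Sp}
\bigl[U(\eta)-1-M\re(1-\langle z,\eta\rangle)\bigr]\Bigr\}$$
vanishes on $\frac12\B$ and satisfies $u\le U$ on $\Bc$ and $u\ge U-1$ on $\Sp$.
Contracting $\lambda$ slightly toward the origin and convolving with a radial
bump, we obtain a continuous probability density $\chi_1$, compactly supported
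in $\B$, such that $\int u\chi_1\,dv>K'$ and $\int h\chi_1\,dv=h(0)$ for
$h\in\mathcal P$. Let $\chi_0$ be a fixed continuous radial probability density
supported in $\frac14\B$. Choose $\rho\in(3/4,1)$ so that $\chi_1$ is supported
in $\rho^3\B$ and $U(\rho e_1)=1-\rho$. For nonzero $g$ holomorphic in
$\rho^3\B$ set
$$\Lambda(g)=\int(\chi_1-\chi_0)\log|g|\,dv.$$
Then $\Lambda(gg')=\Lambda(g)+\Lambda(g')$, and $\Lambda(g)=0$ if $g$ has no
zeros in $\rho^3\B$.

By Lemma~\ref{3} there is a sequence of pairs $F_1,F_2\in H(\B)$ with
$$N^{-1}\log|F_1|\to u,\qquad N^{-1}\log|F_2|\to-U$$
in $L^1_{\rm loc}$. By taking powers we have arranged that $N$ is the same for
both functions and tends to infinity. By Sard's theorem we can add a small
constant to $F_1$ and assume that $dF_1\ne0$ on $Z(F_1)$. Let $\mathcal M(t)$ be
the maximum of $N^{-1}\log|F_1F_2|$ on $|z|\le t$. The function $u-U$ is
nonpositive, and its value at $\rho e_1$ is at least $\rho-1>\log\rho$. So for
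large $N$,
\begin{equation}
\Lambda(F_1)>K'N,\qquad\mathcal M(\rho)\ge\log\rho,\qquad
\mathcal M(\sqrt\rho)\le-\tfrac12\log\rho.
\label{eq6}
\end{equation}

Let $X_1,\dots,X_l$ be the irreducible components of $Z(F_1)\cap\rho\B$ that
meet $\rho^3\B$, and let $g_i$ define $X_i$ in $\rho\B$ with multiplicity one.
Then $\sum\Lambda(g_i)=\Lambda(F_1)$. Let $X$ be the union of those $X_i$ for
which $\Lambda(g_i)>0$. Suppose $g$ is holomorphic in $\rho\B$, vanishes on $X$,
and has no other zeros in $\rho^3\B$. If $k_i\ge1$ are its multiplicities, then
\begin{equation}
\Lambda(g)=\sum_{X_i\subset X}k_i\Lambda(g_i)\ge\Lambda(F_1)>K'N.
\label{eq7}
\end{equation}

Choose a unitary map $A$ so that $|F_1F_2|$ attains its maximum over $\rho\Bc$
at $\rho Ae_1$, and put
$$F_0(z)=\frac{(F_1F_2)(\rho Az)}{(F_1F_2)(\rho Ae_1)}.$$
The function $\mathcal M$ is convex in $\log t$, and by (\ref{eq6}) its chord
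from $\rho$ to $\sqrt\rho$ has slope at most $3$. Therefore
$$\log|F_0(z)|\le3N\log^+|z|\le\tfrac32N\max(|z|^2-1,0),
\qquad|z|\le\rho^{-1/2}.$$
Fix $\delta$ with $1+2\delta<\rho^{-1/2}$ and $1-2\delta>\rho^2$; it does not
depend on $N$. The automorphisms of $\B$ that fix $e_1$ and are near the
identity move $-e_1$ over an open subset of $\Sp$. So there is such an
automorphism $\psi$, as close to the identity as we wish, with
$F_0(\psi(-e_1))\ne0$. Since $(1-|\psi(z)|^2)/(1-|z|^2)$ is then close to $1$ on
$(1+\delta)\B$, the function $F=F_0\circ\psi$ satisfies (a) with $m=2N$.

Let $\Psi=\rho A\circ\psi$ and $V=\Psi^{-1}(X)$. For $\psi$ near the identity we
have $\Psi((1-\delta)\B)\supset\rho^3\B$ and $\Psi(\frac12\B)\supset\frac14\B$,
and the Jacobian of $\Psi$ is at most $2$. If $g$ is as in (b), then (\ref{eq7})
yields
$$K'N<\Lambda(g\circ\Psi^{-1})\le\sup_{(1-\delta)\B}\log^+|g|
+C_0\int_{\frac12\B}\bigl|\log|g|\bigr|\,dv,$$
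where $C_0\ge1$ is an absolute constant. Taking $K'=2C_0K$ gives (b).
\end{proof}

We can now construct the example. The convex domain
$$\Omega=\{z\in\C^2:|z|^2-1<|1-z_1|^2\}=\{z\in\C^2:|z_2|^2<2\re(1-z_1)\}$$
contains $\Bc\setminus\{e_1\}$. If $a=(1-r)e_1$ with $0<r\le1/2$, then
$\varphi_a$ interchanges $e_1$ and $-e_1$. For $z\in\Omega$ we have
$|1-\langle z,a\rangle|\ge|1-z_1|/2$, so $\varphi_a$ is holomorphic in $\Omega$
and
\begin{equation}
|\varphi_a(z)|^2-1=\frac{(1-|a|^2)(|z|^2-1)}{|1-\langle z,a\rangle|^2}\le8r,
\qquad z\in\Omega.
\label{eq8}
\end{equation}
Note also that if $G$ is holomorphic in $\Omega$, $G(-e_1)=1$, and
$|G|\le e^{8\eps}$ with $\eps\le1$, then for each compact $J\subset\Omega$,
\begin{equation}
|G-1|\le C_J\,\eps\quad\text{on }J.
\label{eq9}
\end{equation}
This follows from Harnack's inequality and the Borel--Carath\'eodory
inequality, applied to the function $e^{8\eps}-G$, whose real part is
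nonnegative.

We define inductively functions $f_j$, holomorphic in $\Omega$ and near $\Bc$,
with $f_j(e_1)\ne0$, together with compact sets $J_j\subset\B$. At the $j$th
step choose $\eps_j\le2^{-j}$ so small that the bound in (\ref{eq9}) is less
than $1$ on $\{0\}\cup J_1\cup\dots\cup J_{j-1}$. Apply Lemma~\ref{7} with
$K=j/\eps_j$ to get $\delta_j$, and then $m_j$, $F_j$, and $V_j$. Put
$$r_j=\eps_j/m_j,\qquad a_j=(1-r_j)e_1,$$
$$f_j=F_j\circ\varphi_{a_j},\qquad
J_j=\varphi_{a_j}\bigl((1-\delta_j)\Bc\bigr).$$
We take $m_j$ so large that $8r_j\le\delta_j^{\,j}$ and that
$f_1,\dots,f_{j-1}$ have no zeros on $J_j$. The latter is possible because
$J_j$ shrinks to $e_1$ as $m_j\to\infty$. By (\ref{eq8}) and Lemma~\ref{7}(a),
$f_j$ is holomorphic in $\Omega$ and near $\Bc$, and
$$f_j(-e_1)=1,\qquad f_j(e_1)\ne0,\qquad|f_j|\le e^{8\eps_j}\text{ in }\Omega.$$
This completes the induction. By construction, $f_i$ has no zeros on
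$\{0\}\cup J_j$ whenever $i\ne j$.

By (\ref{eq9}), the product $\prod f_j$ converges to a bounded holomorphic
function in $\Omega$. Set
$$f(z)=\exp\bigl(-(1-z_1)^{-1/2}\bigr)\prod_{j=1}^\infty f_j(z),\qquad
V=\bigcup_{j=1}^\infty\varphi_{a_j}(V_j).$$
Around each $z\in\Bc\setminus\{e_1\}$ the domain $\Omega$ contains a ball of
radius $c|1-z_1|^2$. By Cauchy's estimates, each derivative of the product is
bounded on $\Bc\setminus\{e_1\}$ by a multiple of a power of $1/|1-z_1|$. The
exponential factor therefore makes $f$ of class $C^\infty$ on $\Bc$. Moreover
$f(0)\ne0$, and $V$ is a union of irreducible components of $Z(f)$.

Suppose that $g\in E_\gamma$, $\gamma<1$, and $Z(g)=V$. We may assume that
$g(0)=1$. The function $g\circ\varphi_{a_j}$ vanishes on $V_j$ and has no other
zeros in $(1-\delta_j)\B$, so Lemma~\ref{7}(b) gives
$$\frac j{r_j}\le\sup_{J_j}\log^+|g|
+\int_{\frac12\B}\bigl|\log|g\circ\varphi_{a_j}|\bigr|\,dv.$$
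The integral is at most $C/r_j$ by Lemma~\ref{4}. On $J_j$ we have
$$1-|z|\ge r_j\delta_j/2\ge r_j^{1+1/j}/2,$$
so the supremum is also at most $C/r_j$ as soon as $\gamma(1+1/j)\le1$. Thus
$j\le C$ for all large $j$, which is absurd.

This proves part (a) for $n=2$. For $n>2$, use the function $f(z_1,z_2)$ and the
set $(V\times\C^{n-2})\cap\bn$. A function in $E_\gamma$ with this zero set
would restrict to a function in $E_\gamma$ on $\B_2$ with zero set $V$.

\section{The case $\gamma>1$}

We turn to part (b) of Theorem~\ref{2}. Its main case is $\gamma>1$, but the
same argument handles $\gamma<1$, so we only assume $\gamma\ne1$. Put
$s=\gamma^*+1\ge2$, and let $R=\sum z_k\,\partial/\partial z_k$ be the radial
derivative. The plan is to approximate $Rg/g$ by holomorphic functions on
pseudo-hyperbolic balls, to obtain a global approximant from the projection
$$Pq(z)=\int_{\bn}\frac{q(w)\,dv_s(w)}{(1-\langle z,w\rangle)^{n+1+s}},$$
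and to integrate along radii. Estimating $q-Pq$ by local distances to the
holomorphic functions is a device from the theory of Hankel operators; see
Luecking \cite{luecking}.

The local approximation comes from the $L^1$ estimate for $\bar\partial$.

\begin{lemma}
For each $\rho>0$ there is a constant $C$ such that every function $u$ smooth on
$\rho\overline{\B}_n$ lies within distance
$C\|\bar\partial u\|_{L^1(\rho\bn)}$ of the holomorphic functions in
$L^1(\rho\bn)$.
\label{8}
\end{lemma}

\begin{proof}
See \cite{kerzman}.
\end{proof}

For a locally integrable function $q$ on $\bn$ define
$$\|q\|=\sup_{a\in\bn}(1-|a|)^s\int_{\frac12\bn}|q\circ\varphi_a|\,dv.$$

\begin{lemma}
There is a constant $C=C(n,s)$ such that
$$\int_{\bn\setminus D(b,\rho)}
\frac{|q(w)|\,dv_s(w)}{|1-\langle b,w\rangle|^{n+1+s}}
\le\frac{C(1-\rho)\|q\|}{(1-|b|)^s}$$
for all $b\in\bn$ and $0\le\rho<1$. In particular, $\|Pq\|\le C\|q\|$, and
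$P(Pq)=Pq$ when $\|q\|<\infty$.
\label{9}
\end{lemma}

\begin{proof}
The substitution $w\mapsto\varphi_b(w)$ turns the integral into
$$\int_{|w|\ge\rho}
\frac{|q(\varphi_b(w))|\,dv_s(w)}{|1-\langle b,w\rangle|^{n+1+s}}.$$
The quantities $1-|w|$ and $|1-\langle b,w\rangle|$ vary by bounded factors on
pseudo-hyperbolic balls of radius $1/2$; see Chapter 2 of \cite{zhu}. The mean
of $|q\circ\varphi_b|$ over $D(w,1/2)$ is at most
$$\frac{C\|q\|}{(1-|\varphi_b(w)|^2)^s}
=\frac{C\|q\|\,|1-\langle b,w\rangle|^{2s}}{(1-|b|^2)^s(1-|w|^2)^s}.$$
Averaging over such balls and using Fubini's theorem, we bound the integral by
$$\frac{C\|q\|}{(1-|b|)^s}\int_{0<1-|w|<3(1-\rho)}
\frac{dv(w)}{|1-\langle b,w\rangle|^{n+1-s}}.$$
Since $n+1-s<n$, the spherical means of the last integrand are uniformly
bounded (Proposition 1.4.10 of \cite{rudin}), and the inequality follows. The
case $\rho=0$ gives $|Pq(b)|\le C\|q\|(1-|b|)^{-s}$. Thus $Pq$ lies in $A^1_s$,
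on which $P$ is the identity.
\end{proof}

Now let $g$ be a factor of a nonzero $f\in E_\gamma$. The classes $E_\gamma$ are
invariant under automorphisms, so we may assume that $f(0)=g(0)=1$. Fix
$r_0\le1/2$ such that $f$ has no zeros in $r_0\bn$. Until the last paragraph of
the proof we replace $f$ and $g$ by their dilates $f(tz)$ and $g(tz)$, $0<t<1$.
All constants will be independent of $t$.

Let $\ell=Rg/g$. By the chain rule,
\begin{equation}
\ell\circ\varphi_a=2\sum_{k=1}^nc_{a,k}\,
\frac{\partial}{\partial z_k}\log|g\circ\varphi_a|,
\label{eq10}
\end{equation}
where the $c_{a,k}$ are the components of $(R\varphi_a)\circ\varphi_a$. They are
holomorphic, and on each compact set they are $O(1/(1-|a|))$. For a subharmonic
function, the mass of the Laplacian and the $L^1$ norm of the gradient on a ball
are bounded by a multiple of the $L^1$ norm of the function on a larger ball.
As $g$ is now bounded, Lemma~\ref{4} and (\ref{eq10}) show that $\|\ell\|$ is
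finite, although the bound so obtained depends on $t$.

A uniform estimate holds for $\bar\partial\ell$. The coefficients of
$\partial\bar\partial\log|g\circ\varphi_a|$ are measures dominated by the
Laplacian of $\log|g\circ\varphi_a|$, and hence, since $g$ is a factor of $f$,
by that of $\log|f\circ\varphi_a|$. By (\ref{eq10}) and Lemma~\ref{4},
$\bar\partial(\ell\circ\varphi_a)$ has mass $O((1-|a|)^{-s})$ on each compact
set. Put
$$q=\ell-P\ell,$$
so that $Pq=0$ and $\|q\|<\infty$ by Lemma~\ref{9}. Mollifying and applying
Lemma~\ref{8}, we find for every $a$ and every $\rho'<1$ a function $h$,
holomorphic in $D(a,\rho')$, with
\begin{equation}
\int_{\rho'\bn}|(q-h)\circ\varphi_a|\,dv\le\frac{C_{\rho'}}{(1-|a|)^s}.
\label{eq11}
\end{equation}

Given $\rho\in[1/2,1)$, choose $\rho'$ so that $D(b,\rho)\subset D(a,\rho')$ for
all $b\in D(a,1/2)$. For such $b$ write
$k_b(w)=(1-\langle b,w\rangle)^{-(n+1+s)}$. A change of variables and the mean
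value property give
$$\int_{D(b,\rho)}hk_b\,dv_s
=\int_{\rho\bn}\frac{h(\varphi_b(w))\,dv_s(w)}{(1-\langle w,b\rangle)^{n+1+s}}
=v_s(\rho\bn)\,h(b).$$
Since $Pq(b)=0$, it follows that
$$v_s(\rho\bn)\,h(b)=\int_{D(b,\rho)}(h-q)k_b\,dv_s
-\int_{\bn\setminus D(b,\rho)}qk_b\,dv_s.$$
We estimate the first integral by (\ref{eq11}) and the second by Lemma~\ref{9},
and get
$$(1-|a|)^s|h(b)|\le C_\rho+C(1-\rho)\|q\|,\qquad b\in D(a,1/2),$$
with $C$ independent of $\rho$. Together with (\ref{eq11}), this gives
$\|q\|\le C_\rho+C(1-\rho)\|q\|$. Fixing $\rho$ close to $1$, we conclude that
$\|q\|\le C$.

Let $H\in H(\bn)$ solve $RH=P\ell(0)-P\ell$ with $H(0)=0$, and put $G=ge^H$.
Since $\ell(0)=0$, we have $RG/G=q-q(0)$. The function $q$ is holomorphic in
$r_0\bn$, so it is bounded by a constant on $\frac34r_0\bn$. Hence
\begin{equation}
\|RG/G\|\le C,\qquad\log|G|\le C\ \text{ for }|z|\le r_0/2.
\label{eq12}
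\end{equation}

To estimate $G$ elsewhere, let $\eta=r_0/32$ and
$$\mathcal M(\delta)=\max\{\log|G(z)|:|z|\le1-\delta\}.$$
Let $|a|=1-\delta\ge r_0/2$ and $\tau=1-\delta/4$. The supremum $\varrho$ of
$|z|$ on $D(a,\eta)$ satisfies $\varrho\ge16\eta$ and
$1-\varrho\ge(1-2\eta)\delta$. So for $z\in D(a,\eta)$ we have
$$1-|\tau z|\ge1-\varrho+\delta\varrho/4\ge(1+2\eta)\delta.$$
For $\tau\le x\le1$ the pseudo-hyperbolic distance from $z$ to $xz$ is at most
$1/(4-8\eta)$, so $xz\in D(a,1/2)$. For almost every $z\in D(a,\eta)$,
$$\log|G(z)|\le\mathcal M\bigl((1+2\eta)\delta\bigr)
+\int_\tau^1\left|\frac{RG}G(xz)\right|\frac{dx}x.$$
Substitute $z=\varphi_a(w)$ and average over $w\in\eta\bn$. The sub-mean value
inequality and (\ref{eq12}) yield
$$\mathcal M(\delta)\le\mathcal M\bigl((1+2\eta)\delta\bigr)+C\delta^{1-s},
\qquad0<\delta\le1-r_0/2.$$
Iterating and summing a geometric series, we obtain
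\begin{equation}
\log|G(z)|\le C(1-|z|)^{-\gamma^*},\qquad z\in\bn.
\label{eq13}
\end{equation}

It remains to let $t\to1$. We return to the original $g$ and write $G_t$ for the
function just constructed. By (\ref{eq13}), along some sequence $t\to1$ the
$G_t$ converge locally uniformly to a function $G\in E_{\gamma^*}$. The
zero-free functions $G_t(z)/g(tz)$ converge locally uniformly off $Z(g)$, and
hence in all of $\bn$ by the maximum principle. Their limit $G/g$ equals $1$ at
the origin, so by Hurwitz's theorem it has no zeros. Thus $G/g$ is the
exponential of a holomorphic function, and part (b) of Theorem~\ref{2} is
proved.

\section{Further Remarks}

For the classical spaces, Theorem~\ref{2} takes the following form.

\begin{cor}
Let $n\ge2$, and let $X$ be the ball algebra, $H^p$ with $0<p\le\infty$,
$A^p_\alpha$ with $p>0$ and $\alpha>-1$, or $A^{-\infty}$. Every union of
irreducible components of the zero set of a nonzero function in $X$ is the zero
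set of a function in $E_1$. Some such union is not the zero set of any function
in $X$, nor of any function in $E_\gamma$ with $\gamma<1$.
\label{10}
\end{cor}

\begin{proof}
Each of these spaces contains the function $f$ of Theorem~\ref{2}(a) and is
contained in $E_{1/2}$.
\end{proof}

It follows that the zero sets of these spaces cannot be characterized by any
condition that is inherited by unions of components. This excludes upper bounds
for weighted areas, Carleson measure conditions, and Blaschke or Korenblum
conditions on slices. It does not help to use all analytic disks. For the set
$V$ of Theorem~\ref{2}(a), Jensen's formula gives
$$\sum_{\phi(w)\in V}\log\frac1{|w|}\le\log\frac{\|f\|_\infty}{|f(0)|}$$
for every holomorphic map $\phi:\D\to\bn$ with $\phi(0)=0$, and yet $V$ is not
the zero set of any Bergman function.

Taylor's theorem \cite{taylor} assumes that $f$ is holomorphic at every point of
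the closed ball in $\C^2$. Our function $f$ is smooth on the closed ball and
fails to be holomorphic at only one point.

Finally, we have not decided whether the analogue of Theorem~\ref{1} holds for
the class $E_1$ itself. For a factor $g$ of a nonzero function in $E_1$,
Theorem~\ref{2}(b) gives only that, for each $\eps>0$, some $ge^H$ belongs to
$E_{1+\eps}$.

\begin{thebibliography}{99}
\bibitem{berndtsson} B. Berndtsson, Integral formulas for the
$\partial\bar\partial$-equation and zeros of bounded holomorphic functions in
the unit ball, {\it Math. Ann.} {\bf 249} (1980), 163--176.
\bibitem{bm} J. Bruna and X. Massaneda, Zero sets of holomorphic functions in
the unit ball with slow growth, {\it J. Anal. Math.} {\bf 66} (1995), 217--252.
\bibitem{cartwright} M. L. Cartwright, On analytic functions regular in the unit
circle, {\it Quart. J. Math. Oxford} {\bf 4} (1933), 246--257.
\bibitem{hkz} H. Hedenmalm, B. Korenblum, and K. Zhu, {\it Theory of Bergman
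Spaces}, Springer-Verlag, New York, 2000.
\bibitem{hormander} L. H\"ormander, {\it Notions of Convexity}, Birkh\"auser,
Boston, 1994.
\bibitem{horowitz} C. Horowitz, Zeros of functions in the Bergman spaces,
{\it Duke Math. J.} {\bf 41} (1974), 693--710.
\bibitem{kerzman} N. Kerzman, H\"older and $L^p$ estimates for solutions of
$\bar\partial u=f$ in strongly pseudoconvex domains, {\it Comm. Pure Appl.
Math.} {\bf 24} (1971), 301--379.
\bibitem{khabibullin} B. N. Khabibullin, Dual representation of superlinear
functionals and its applications in function theory. II, {\it Izv. Math.}
{\bf 65} (2001), 1017--1039.
\bibitem{korenblum} B. Korenblum, An extension of the Nevanlinna theory,
{\it Acta Math.} {\bf 135} (1975), 187--219.
\bibitem{luecking} D. H. Luecking, Characterizations of certain classes of
Hankel operators on the Bergman spaces of the unit disk, {\it J. Funct. Anal.}
{\bf 110} (1992), 247--271.
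\bibitem{nilsson} M. Nilsson, On the size of boundary pluripolar sets, preprint,
2026, arXiv:2602.10853.
\bibitem{rudin} W. Rudin, {\it Function Theory in the Unit Ball of $\C^n$},
Springer-Verlag, New York, 1980.
\bibitem{taylor} B. A. Taylor, Components of zero sets of analytic functions in
$\C^2$ in the unit ball or polydisc, {\it Pacific J. Math.} {\bf 59} (1975),
253--265.
\bibitem{varopoulos} N. Th. Varopoulos, Zeros of $H^p$ functions in several
complex variables, {\it Pacific J. Math.} {\bf 88} (1980), 189--246.
\bibitem{zhu} K. Zhu, {\it Spaces of Holomorphic Functions in the Unit Ball},
Springer-Verlag, New York, 2005.
\end{thebibliography}
\end{document}
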